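# A stable blowup profile for the semilinear heat equation with an arbitrary convex nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\Delta u+f(u)$ in $\mathbb R^n$, assuming only that the locally Lipschitz function $f$ is positive and convex at infinity and that $F(u)=\int_u^\infty dz/f(z)$ is finite. We construct an open set of bounded initial data whose solutions blow up with a universal profile, given by a variational formula. Their blowup set is exactly a ball. This ball is a point if and only if $F(u)\ln f(u)\to0$, and this condition is necessary for any solution bounded from below to have an isolated blowup point. When $f'F=o(\ln f)$, the profile reads
$$F(u(x,t))\sim T-t+\frac{|x-a|^2}{4\ln f(u(x,t))}\qquad\text{as }(x,t)\to(a,T).$$
For $f(u)=|u|^{p-1}u\ln^\alpha(u^2+2)$, this improves the convergence rate in the theorem of Duong, Nguyen and Zaag and extends their stable construction to $p=1$, $\alpha>1$.

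## 1. Introduction.

This paper concerns the problem
$$\partial_tu=\Delta u+f(u),\qquad u(0)=u_0\in L^\infty(\mathbb R^n),\tag{1.1}$$
where $n\ge1$, $f:\mathbb R\to\mathbb R$ is locally Lipschitz, and
$$f\text{ is positive and convex for large }u,\qquad F(u):=\int_u^\infty\frac{dz}{f(z)}<\infty\ \text{ for large }u.\tag{H}$$
The problem has a unique maximal solution on an interval $[0,T)$. If $T<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$. A point $a$ is a blowup point if $u$ is unbounded in every neighborhood of $(a,T)$. The finiteness of $F$ is necessary for a solution to reach $+\infty$ in finite time.

For the scaling invariant nonlinearities, solutions with a prescribed profile were constructed by Bressan [1] for $e^u$, and by Bricmont and Kupiainen [2] and Merle and Zaag [16] for $|u|^{p-1}u$. See also Herrero and Velázquez [12]. Stability was proved in [1, 16].

Duong, Nguyen and Zaag [6] went beyond scaling invariance by treating
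$$f(u)=|u|^{p-1}u\ln^\alpha(u^2+2)\tag{1.2}$$
for $p>1$ and $\alpha\in\mathbb R$. They obtained a stable solution for which
$$\mathcal E(t):=\left\|\frac{u(x,t)}{F^{-1}(T-t)}-\Big(1+\frac{(p-1)|x-a|^2}{4p(T-t)|\ln(T-t)|}\Big)^{-\frac1{p-1}}\right\|_{L^\infty}\le\frac{C}{\sqrt{|\ln(T-t)|}}.\tag{1.3}$$

Profiles for wider classes of $f$ have since been found for radially nonincreasing solutions. Chabi and Souplet [5] treated subcritical regularly varying nonlinearities and asked how far this class can be enlarged. Chabi [3, 4] reached exponential and faster growth. The result of [4] assumes that $f/\ln f$ is convex, that $f'F$ tends to a finite limit at a prescribed rate, and that either $\partial_tu\ge0$ or the growth is Sobolev subcritical. Without symmetry, Fujishima, Ichiya and Ioku [8] proved that type I solutions follow the ODE on the scale $|x-a|=O(\sqrt{T-t})$, under a similar condition on $f'F$ and restrictions on $n$.

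Nonlinearities like $u\ln^\alpha u$ behave differently. Blowup can occur at a single point for $\alpha>2$ (Friedman and McLeod [7]), and can be regional for $\alpha=2$ and global for $1<\alpha<2$ (Lacey [13]). For radial solutions, Galaktionov and Vázquez [10, 11] showed that a Hamilton–Jacobi equation governs the asymptotics. For nonradial solutions in bounded domains, Le Balc'h and Souplet [14] estimated the rate and the blowup set.

We treat all these regimes at once, under (H) alone. Let $f'$ be the right derivative. Fix $u_*$ such that $f$ is convex, $f\ge e$ and $f'>0$ on $[u_*,\infty)$. For $0<v\le v_*:=F(u_*)$, put
$$k(v)=f'(F^{-1}(v)),\qquad \ell(v)=\ln f(F^{-1}(v)).$$
For $v>v_*$, put $k=0$ and $\ell=\ell_*:=\ell(v_*)$. Then $k$ is nonincreasing, $\ell'=-k$ a.e., and $\ell(0+)=\infty$. For $0<\tau<v$, define
$$\mathcal R(v,\tau)=\sup_\gamma\ 2\int_\tau^\infty\sqrt{k(z+\gamma(z))\,|\gamma'(z)|}\,dz,\tag{1.4}$$
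where $\gamma:[\tau,\infty)\to[0,v-\tau]$ is nonincreasing and absolutely continuous. Set $\mathcal R=0$ if $v\le\tau$. This function is nondecreasing in $v$ and nonincreasing in $\tau$. Finally, let
$$R_*=\lim_{v\to0}\lim_{\tau\to0}\mathcal R(v,\tau),\qquad L=\limsup_{u\to\infty}F(u)\ln f(u).$$
Both belong to $[0,\infty]$.

**Theorem 1.1 (Stable blowup with a universal profile).** *Assume (H). There are a nonempty open set $\mathcal U\subset L^\infty(\mathbb R^n)$ and a continuous map $u_0\mapsto(T,a)\in(0,\infty)\times\mathbb R^n$ on $\mathcal U$ such that the solution of (1.1) blows up at time $T$ and has the following properties.*

*(i) For each $\varepsilon\in(0,1)$ there is $\delta>0$ such that, for all $v,\tau\in(0,\delta)$,*
$$B\big(a,(1-\varepsilon)\mathcal R(v,(1+\varepsilon)\tau)\big)\subset\{x:\ u(x,T-\tau)\ge F^{-1}(v)\}\subset\overline B\big(a,(1+\varepsilon)\mathcal R(v,(1-\varepsilon)\tau)\big).$$

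*(ii) The blowup set is $\{|x-a|\le R_*\}$, and $2\sqrt L\le R_*\le4\sqrt L$.*

*(iii) If $f'F=o(\ln f)$ at infinity, then $a$ is the only blowup point, and*
$$F(u(x,t))=(1+o(1))\Big(T-t+\frac{|x-a|^2}{4\ln f(u(x,t))}\Big)\qquad\text{as }(x,t)\to(a,T).\tag{1.5}$$
*If $f'F\le K_0$ for large $u$, then near $(a,T)$ the term $o(1)$ is bounded by $C(n,K_0)\,\dfrac{\ln\ln f(u)}{\ln f(u)}$.*

By (ii), stable single point blowup occurs when $L=0$. This condition is optimal.

**Theorem 1.2 (Necessity of the condition $L=0$).** *Assume (H) and $L>0$. Then no solution of (1.1) that is bounded from below has an isolated blowup point.*

For (1.2) with $p\ge1$, blowup is possible exactly when $p>1$, or $p=1$ and $\alpha>1$. Theorem 1.1 covers this whole range.

**Corollary 1.3.** *Let $f$ be given by (1.2), and let $u_0\in\mathcal U$.*

*(i) If $p>1$, then $a$ is the only blowup point and, for $t$ near $T$,*
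$$\mathcal E(t)\le C\,\frac{\ln|\ln(T-t)|}{|\ln(T-t)|}.$$
*If $|\alpha|\ge\alpha_0(n,p)$, the reverse inequality holds with a positive constant.*

*(ii) If $p=1$, the blowup set is $\{a\}$ for $\alpha>2$, $\overline B(a,\pi/2)$ for $\alpha=2$, and $\mathbb R^n$ for $1<\alpha<2$. For $\alpha=2$, uniformly in $\mathbb R^n$,*
$$4(T-t)\ln u(x,t)\to\cos^2\big(\min\{|x-a|,\pi/2\}\big)\qquad\text{as }t\to T.$$

**Remark 1.4.** Letting $t\to T$ in (1.5) gives the final profile: $F(u^*)\ln f(u^*)\sim|x-a|^2/4$ as $x\to a$, where $u^*=u(\cdot,T)$. Formula (1.5) allows $f'F$ to oscillate or to be unbounded, and puts no upper bound on the growth of $f$ or on $n$.

**Remark 1.5.** The sufficient condition for single point blowup in [5, Theorem 3.1] includes $\int^\infty(\ln f)/f<\infty$. This integral diverges for $f=u\ln^2u\,\ln\ln u$, although $L=0$.

**Remark 1.6.** As in [6], our theorem describes an open set of solutions. We do not prove that the behavior is generic. The results of [3, 4, 5] are complementary, since they describe every radially nonincreasing blowup solution that meets their hypotheses.

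The construction uses the finite dimensional reduction and the degree argument of [2, 16]. The unknown $F(u)$ has been used in [9, 8, 4], and the weight $\ln f$ appears in the upper bounds of [5]. The Hamilton–Jacobi picture comes from [10, 11], and the comparison with a composition of the heat flow and the ODE flow is used in [12]. Theorem 1.2 adapts an argument of Lacey [13]. Two further ingredients remove the assumptions on $f'F$: similarity variables in which the linearized operator does not depend on $f$, and estimates that use only the monotonicity of $k$.

## 2. Formulation of the problem.

All solutions that we construct stay above $u_*$. Given $T$, set $\tau=T-t$, $V=F(u)$ and $\theta=V-\tau$. Then
$$\partial_t\theta=\Delta\theta-k(\tau+\theta)|\nabla\theta|^2.\tag{2.1}$$
In particular, $\theta$ is a subsolution of the heat equation. We write $\theta(x,\tau)$ and $V(x,\tau)$ for the values at time $T-\tau$. Since $F\in C^{1,1}_{\rm loc}$, equations hold almost everywhere, and the comparison principle is used for weak solutions.

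### 2.1. A formal approach.

This subsection is motivation only.

**Inner expansion.** Insert $V=m+|x-a|^2/(4\lambda)$ into the equation and replace $k(V)$ by $k(m)$. This gives $\dot m=-1+n/(2\lambda)$ and $\dot\lambda=k(m)$. Hence $\lambda\sim\ell(m)$, which suggests (1.5).

**Outer expansion.** Drop the Laplacian in (2.1). Along characteristics, $|\dot x|=2\sqrt{k\dot\theta}$. So (1.4) is the distance that a characteristic starting at $a$ can travel while $\theta$ rises from $0$ to $v-\tau$.

### 2.2. Similarity variables.

For small $\tau$, define $m(\tau)>0$ and $\lambda(\tau)>n$ by
$$\lambda-\frac n2\ln\lambda=\ell(m),\qquad\frac{dm}{d\tau}=1-\frac n{2\lambda},\qquad m(0+)=0.$$
This is a separable equation for $m$. It gives $d\lambda/d\tau=-k(m)$ and
$$\ell(\tau)\le\ell(m)\le\lambda,\qquad \lambda\sim\ell(m)\to\infty\quad\text{as }\tau\to0.$$
Introduce
$$s=-\ln\int_0^\tau\frac{dz}{\lambda(z)^2},\qquad\sigma=\lambda^2e^{-s},\qquad\kappa=\frac{\sigma k(m)}\lambda.$$
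These quantities are regarded as functions of $\tau$ or of $s$. We have
$$\frac{ds}{dt}=\frac1\sigma,\qquad\frac{d\lambda}{ds}=\kappa\lambda,\qquad\frac{d\sigma}{ds}=(2\kappa-1)\sigma,\qquad0<\kappa\le1.\tag{2.2}$$
The last inequality follows from $k(m(\tau))\int_0^\tau\lambda^{-2}\le\int_0^\tau|\lambda'|\lambda^{-2}=1/\lambda(\tau)$. Thus $\lambda$ and $\sigma$ change by bounded factors on bounded intervals of $s$. Since $\lambda$ decreases in $\tau$ and $\tau-m=\frac n2\int_0^\tau\lambda^{-1}$, we also have
$$\frac{n\sigma}{2\lambda}\le\tau-m\le\frac{n\tau}{2\lambda},\qquad\frac\tau2\,\frac{\lambda(\tau)^2}{\lambda(\tau/2)^2}\le\sigma\le\tau.\tag{2.3}$$

Given $a\in\mathbb R^n$, define $w$ and $q$ by
$$V=m+\frac\sigma\lambda\,w(y,s),\qquad y=\frac{x-a}{\sqrt\sigma},\qquad w=\frac{|y|^2}4+\frac q\lambda.$$
Put $\tilde\kappa=\sigma k(V)/\lambda$ and $\mathcal L=\Delta-\frac12y\cdot\nabla+1$. By (2.1) and (2.2),
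$$\partial_sw=\mathcal Lw+\kappa(y\cdot\nabla w-w)-\frac n2-\tilde\kappa|\nabla w|^2,\tag{2.4}$$
$$\partial_sq=\mathcal Lq+N,\qquad N=N_1+N_2+N_3,\tag{2.5}$$
where
$$N_1=-\frac{\tilde\kappa}\lambda|\nabla q|^2,\qquad N_2=(\kappa-\tilde\kappa)\,y\cdot\nabla q,\qquad N_3=(\kappa-\tilde\kappa)\frac{\lambda|y|^2}4.$$

Let $\|\cdot\|$ be the norm of $L^2_\rho$, where $\rho=(4\pi)^{-n/2}e^{-|y|^2/4}$. In this space $\mathcal L$ is self-adjoint, with eigenvalues $1-j/2$, $j\in\mathbb N$. The eigenfunctions for the positive eigenvalues span the affine functions, and $h_2=|y|^2-2n$ satisfies $\mathcal Lh_2=0$. Let $\Pi$ be the orthogonal projection onto the affine functions, and write
$$P=\Pi q,\qquad q_-=q-P.$$
Since $k$ may jump, $N$ will be controlled only after integration in time. We therefore also use an averaged version $\hat P$ of $P$. If $s_0$ is the value of $s$ at $t=0$, it is defined by
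$$\hat P'=-\hat P+(1+\mathcal L)P,\qquad\hat P(s_0)=P(s_0).$$
With $Z=P-\hat P$, we get
$$Z'=-Z+\Pi N,\qquad\hat P'=\mathcal L\hat P+(1+\mathcal L)Z.\tag{2.6}$$

## 3. Proof of the existence assuming some technical results.

In Sections 3 and 4, the positive constants $c,C$ depend only on $n$. We first fix a large $A=A(n)$, and then a small $T_0>0$ depending on $A$ and $f$. We write
$$b=A\ln\lambda,\qquad K=2\sqrt{n+18}.$$
Let $m_0,\lambda_0,\sigma_0,b_0$ be the values at $\tau=T_0$. Our initial data lie in the open subset
$$\mathcal V=\big\{u_0\ge u_*:\ \|F(u_0)-\hat V_0\|_{L^\infty}<\sigma_0\lambda_0^{-3}\big\},\qquad\hat V_0=\min\Big\{m_0+\frac{|x|^2}{4\lambda_0},\,5T_0\Big\},$$
of $L^\infty$. For such data, comparison with the ODE gives $V+t\le6T_0$. Until the end of this section we also assume $u_0\in C_b^2$.

We keep $u_0$ fixed and look for $(T,a)$. Let $\mathbb D$ be the ball of affine functions $d(y)=d_0+d_1\cdot y$ with $\|d\|\le2b_0$. To $d\in\mathbb D$ we associate
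$$T=T_0-\sigma_0d_0/\lambda_0^2,\qquad a=2\sqrt{\sigma_0}\,d_1/\lambda_0.$$

**Definition 3.1 (A shrinking set for $q/\lambda$).** We say that $q(s)\in S_A(s)$ if
$$\|q(s)\|\le3b,\qquad|q|\le A^2\ln\lambda\ \text{ for }|y|\le K,\qquad w\ge0\ \text{ for }|y|\ge K.$$

In this set $w\ge-1$. Hence $V\ge\tau/2$, and the solution cannot blow up before $T$ while it remains in the set.

**Proposition 3.2 (Existence of a trapped solution).** *For every $u_0\in\mathcal V\cap C_b^2$ there is a unique $d\in\mathbb D$ such that $u$ exists on $[0,T)$ and $q(s)\in S_A(s)$ for all $s\ge s_0$. It depends continuously on $u_0$ in the $L^\infty$ norm, and $u(a,t)\to\infty$ as $t\to T$.*

The proof uses the next two propositions.

**Proposition 3.3 (Properties of the initial data).** *For $d\in\mathbb D$, we have $q(s_0)\in S_A(s_0)$ and $\|q(s_0)-d\|\le1$. Moreover:*

- *$q(s_0)\le Cb(1+|y|^2)$ everywhere;*
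- *at each point, either $q(s_0)\ge-Cb(1+|y|^2)$ or $\theta\ge3T$.*

*Proof.* By (2.2), the ratios $\lambda/\lambda_0$ and $\sigma/\sigma_0$ at $s_0$ are $1+O(b/\lambda^2)$. Also $m_0-m=(T_0-T)(1+O(1/\lambda))$. Therefore
$$\frac{\lambda^2}\sigma\Big(m_0-m+\frac{|a+\sqrt\sigma y|^2}{4\lambda_0}-\frac{\sigma|y|^2}{4\lambda}\Big)=d(y)+O(b^2/\lambda)(1+|y|^2).$$
Up to $O(1/\lambda)$, the left side bounds $q(s_0)$ from above everywhere and equals it where $\hat V_0<5T_0$. This region contains $\{|y|^2\le\lambda\}$. Outside it, $\theta\ge3T$ and $w>0$, so $|q|\le\lambda|y|^2$. The assertions follow, using the Gaussian decay of $\rho$. ∎

**Proposition 3.4 (A priori estimates).** *Let $d\in\mathbb D$, and suppose that $q(s)\in S_A(s)$ on $[s_0,s_1]$. Then, on this interval,*
$$\|q_-\|\le\frac b2,\qquad\|Z\|\le C,\qquad|q|\le Cb\ \text{ for }|y|\le K,\qquad w\ge1\ \text{ for }|y|\ge K.\tag{3.1}$$
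*With $\beta=4A^2\ln\lambda/\lambda$, we also have*
$$\theta\ge\min\Big\{T,\ (1-\beta)\frac{|x-a|^2}{4\lambda}-\frac{n\tau}\lambda\Big\}\quad\text{in }\mathbb R^n,\tag{3.2}$$
$$w\le C(1+|y|^8)\quad\text{in }\mathbb R^n,\tag{3.3}$$
$$\theta\le\frac{|x-a|^2-\sigma}{4\lambda}\quad\text{for }|x-a|^2\le\sigma\lambda^{1/25}.\tag{3.4}$$

Proposition 3.4 is proved in Section 4.

*Proof of Proposition 3.2.*

*Step 1: Reduction to a finite dimensional problem.* If $\|\hat P\|\le b$, then (3.1) strictly improves all three inequalities of Definition 3.1. By continuity, $q$ stays in $S_A$ up to the first time $t_*(d)\in[0,T)$ at which $\|\hat P\|\ge b$. If there is no such time, $d$ has the required property.

When $q\in S_A$ up to time $s$ and $\|\hat P(s)\|=b$, (2.6) gives
$$\frac12\frac d{ds}\big(\|\hat P\|^2-b^2\big)\ge\frac{b^2}2-Cb-Ab>0.\tag{3.5}$$

*Step 2: The topological argument.* Suppose that $t_*(d)$ exists for every $d\in\mathbb D$. By (3.5), it is continuous in $d$. Evaluating $\hat P/\|\hat P\|$ at $t_*(d)$ gives a continuous map from $\mathbb D$ to the unit sphere of the affine functions. On $\partial\mathbb D$, Proposition 3.3 gives $t_*=0$ and $\|\hat P-d\|\le1<\|d\|$. So the restriction of this map to $\partial\mathbb D$ has degree one, which is impossible.

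*Step 3: Uniqueness and continuity.* For a trapped parameter, $V(a,\tau)\sim\tau$, so $T$ is the blowup time. Suppose that $a$ and $a'$ both correspond to trapped parameters. Since $w(0,s)<1$ and $w\ge1$ for $|y|\ge K$, we get $|a-a'|\le K\sqrt\sigma\to0$. This proves uniqueness.

If $u_0^j\to u_0$ in $L^\infty$, the conditions of Definition 3.1 pass to the limit along any convergent subsequence of the corresponding parameters. Uniqueness and the compactness of $\mathbb D$ give continuity. ∎

The function $F^{-1}(\hat V_0)$ is Lipschitz, so its solution lies in $\mathcal V$ at some small time $t_1>0$. Let $\mathcal U$ be the set of $u_0\in L^\infty$ whose solution exists at time $t_1$ and satisfies $u(t_1)\in\mathcal V$. It is open and nonempty. Since $u(t_1)\in C_b^2$, Proposition 3.2 applies after a shift in time. Section 5 derives the properties in Theorem 1.1 from Proposition 3.4.

## 4. Proof of Proposition 3.4.

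### 4.1. Pointwise bounds outside the ball $|y|\le K$.

In this region, $|y|^2\le2h_2$.

*Step 1: The lower bound.* Put $B=A^2\ln\lambda+2t/T$ and
$$\Theta=m-\tau+\frac\sigma\lambda\Big(\frac{|y|^2}4-\frac{Bh_2}{4\lambda}\Big).$$
The computation leading to (2.5) shows that the inequality
$$\partial_t\Theta\le\Delta\Theta-(k(m)+1/T)|\nabla\Theta|^2$$
is equivalent to
$$\frac{dB}{ds}\,h_2\ge\Big(\frac{\kappa B^2}\lambda+\frac\sigma T\Big(1-\frac B\lambda\Big)^2\Big)|y|^2.$$
This holds for $|y|\ge K$, since $dB/ds=A^2\kappa+2\sigma/T$.

Let $\chi(z)=z$ for $z\le T$, and $\chi(z)=2T-Te^{1-z/T}$ for $z\ge T$. Then $0<\chi'\le1$ and $-\chi''\le\chi'/T$. Hence $\chi(\Theta)$ is a subsolution of
$$\partial_t\phi=\Delta\phi-k(m)|\nabla\phi|^2\quad\text{for }|y|\ge K.$$
The function $\theta$ is a supersolution there, because $w\ge0$ implies $k(V)\le k(m)$. On $|y|=K$, Definition 3.1 gives $\theta\ge\Theta\ge\chi(\Theta)$. At $t=0$, Proposition 3.3 gives $\theta\ge\chi(\Theta)$ if $A$ is large. By comparison,
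$$\theta\ge\min\{\Theta,T\}\quad\text{for }|y|\ge K.$$
In particular, $w\ge\min\{|y|^2/8,\lambda\}\ge1$ there. Together with Definition 3.1 and (2.3), this also yields (3.2) and
$$q\ge-A^2\ln\lambda\,(1+|y|^2)\quad\text{for }|y|\le\ln\lambda.\tag{4.1}$$

*Step 2: The upper bound.* Let $M(s)=2+\sup_yw_+/(1+|y|^8)$ and $M^*=\sup_{[s_0,s_1]}M<\infty$. By (2.4), $w$ is a subsolution of
$$\partial_s\phi=\mathcal L\phi+\kappa(y\cdot\nabla\phi-\phi).$$
For $|y|\ge K$, both $\lambda^3h_2$ and $|y|^8\exp\int(7\kappa-1)_+ds$ are supersolutions. For the second we use $\mathcal L|y|^8\le-|y|^8$. Thus
$$w\le\lambda^3(1+|y|^2),\qquad M(s)\le CM(s')\exp\int_{s'}^s(7\kappa-1)_+\quad(s'\le s).\tag{4.2}$$

We claim that
$$\kappa(s')\ge1/7\ \text{ and }\ s_0\le s'\le s_1-1\quad\Longrightarrow\quad M(s'+1)\le C\ln M^*.\tag{4.3}$$
Apply Lemma A.2(a) between the times $s'+\frac12$ and $s'+1$. Take
$$\eta=\sigma/\lambda,\qquad\xi_-=m-\tau+2\eta,\qquad\xi_+=\xi_-+H\eta,$$
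all evaluated at $s'+\frac12$, with $1\le H\le c\lambda$. Then $m+(H+2)\eta\le m(s')$, so $G\ge H\eta\,k(m(s'))\ge cH$.

Since $w\le1$ for $|y|\le1$, the probability in that lemma is at least $ce^{-C|y|^2}$. The expectation is at most $C\eta M(s'+\frac12)(1+|y|^8)$. The hypothesis therefore holds with
$$H=C\big(|y|^2+\ln M(s'+\tfrac12)\big).$$
Since $M\le C\lambda^3$, this choice is allowed for $|y|^2\le c\lambda$, with a smaller $c$. As $m-\tau$ increases in time, we obtain $w(y,s'+1)\le CH$ there. For $|y|^2\ge c\lambda$, the first bound in (4.2) gives $w\le C|y|^8$. This proves (4.3).

Now fix $s\le s_1$. If $\kappa<1/7$ on $[s_0,s-1]$, or if this interval is empty, (4.2) gives $M(s)\le CM(s_0)\le C$. Otherwise, choose $s'\in[s_0,s-1]$ with $\kappa(s')\ge1/7$, within distance $1$ of the supremum of such times. Then (4.2) and (4.3) give $M(s)\le CM(s'+1)\le C\ln M^*$. Hence $M^*\le C\ln M^*$, which proves (3.3).

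### 4.2. Control of $q_-$ and $Z$.

Let $I=[j,j+1]\cap[s_0,s_1]$, with $j\in s_0+\mathbb N$, and put $\bar\kappa=\kappa(j+2)$. We use the functions $\omega_H$ of Lemma A.1. Since $w\ge-1$, we have $\tilde\kappa\le C\bar\kappa$ on $I$, and $|\kappa-\tilde\kappa|\le\omega_H$ wherever $w\le H$. By (3.3), we may take $H=Ci^8$ on the annulus $i-1\le|y|<i$. Summing over $i\ge1$ gives
$$\int_I\|N_3\|\,ds\le C\bar\kappa.\tag{4.4}$$

Multiply (2.4) by $(w+1)e^{-|y|^2/8}$, drop the last two terms, and integrate by parts. By (3.3),
$$\int_I\int|\nabla w|^2e^{-|y|^2/8}\,dy\,ds\le C.$$
Put $R=\ln\lambda$. We have
$$|N_1|+|N_2|\le C\bar\kappa\lambda(|y|^2+|\nabla w|^2),\qquad|q_-|\le C\lambda(1+|y|^8).$$
Since $e^{-R^2/8}$ is smaller than any negative power of $\lambda$, it follows that
$$\int_I\int_{|y|>R}(|N_1|+|N_2|)(1+|y|+|q_-|)\rho\,dy\,ds\le\bar\kappa.\tag{4.5}$$

Set $\mathcal D=-\langle\mathcal Lq_-,q_-\rangle\ge0$, so that $\|\nabla q\|^2\le\mathcal D+9b^2$. For $|y|\le R$, (4.1) gives $q_-\ge-CA^2R^3$. As $N_1\le0$,
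$$\int_{|y|\le R}N_1q_-\rho\le\frac{C\bar\kappa A^2R^3}\lambda\|\nabla q\|^2\le\frac{\mathcal D}4+\bar\kappa.$$
In the same region, Lemma A.1 gives $|\kappa-\tilde\kappa|\le\omega(s)$, with $\omega\le C$ and $\int_I\omega\le C\bar\kappa R^8/\lambda$. Hence
$$\int_{|y|\le R}N_2q_-\rho\le3b\,\omega R\,(\sqrt{\mathcal D}+3b)\le\frac{\mathcal D}4+C\omega R^2b^2.$$
Combining these estimates with (2.5), we find
$$\frac d{ds}\|q_-\|^2+\mathcal D\le g,\qquad g\ge0,\qquad\int_Ig\le C\bar\kappa\,b(j).\tag{4.6}$$

By Lemma A.1(i), $\kappa(j+2)\le e\int_{j+2}^{j+3}\kappa$. Since $\kappa=d\ln\lambda/ds$, the sum of $\kappa(j+2)$ over $j\le s$ is at most $C\ln\lambda(s)$. Therefore, for large $A$,
$$\|q_-(s)\|^2\le1+Cb\ln\lambda=1+Cb^2/A\le b^2/4.$$

Estimate (4.6) also gives $\int_I\|\nabla q\|^2\le Cb^2$. Using (4.4) and (4.5) again,
$$\int_I\|\Pi N\|\le C+\frac{CRb^2}\lambda+CRb\Big(\int_I\omega\Big)^{1/2}\le C.$$
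Since $Z(s_0)=0$, (2.6) gives $\|Z\|\le C$.

### 4.3. Conclusion of Proposition 3.4.

We use the local maximum principle [15, Chapter VI] in the following form. Consider a weak subsolution of $\partial_s-\Delta-\mathbf b\cdot\nabla$ in $B(0,2K)\times(s-1,s]$, with $\mathbf b$ bounded. Its supremum on $B(0,K)\times\{s\}$ is at most $C(n,\|\mathbf b\|_\infty)$ times the $L^2$ norm of its positive part over the cylinder.

For $|y|\le2K$, we have $|q|\le C\lambda$ and $\tilde\kappa\le C_0$, where $C_0=C_0(n)$. So $\zeta=\lambda(e^{C_0|q|/\lambda}-1)$ is comparable to $|q|$. The convexity of this transformation absorbs $N_1$, and we obtain
$$\partial_s\zeta\le\Delta\zeta+(\kappa-\tilde\kappa-\tfrac12)\,y\cdot\nabla\zeta+C\zeta+C\lambda\omega_C.$$
Let $s'=\max\{s_0,s-1\}$. Apply the local maximum principle to
$$e^{-C(\,\cdot\,-s')}\zeta-C\int_{s'}^{\,\cdot}\lambda\omega_C.$$
If $s'=s_0$, first subtract $\sup_{|y|\le2K}\zeta(s_0)\le Cb$, take the positive part, and extend it by zero to earlier times. Since $\int_{s'}^s\lambda\omega_C\le C$ and $\|q\|\le3b$, we get $|q|\le Cb$ for $|y|\le K$. This completes (3.1).

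It remains to prove (3.4). In the region $K\le|y|\le\lambda^{1/20}$, (3.3) gives $w\le C\lambda^{2/5}$. So $|\kappa-\tilde\kappa|\le\omega(s)$ there, where now $\int_I\omega\le C\lambda^{-3/5}$. Define $E$ by
$$E'=(20\omega-4)E+\lambda\omega+5\lambda^{1/2},\qquad E(s_0)=\lambda(s_0)^{1/2}.$$
Then $\lambda^{1/2}\le E\le C\lambda^{1/2}$. Since $\mathcal L|y|^{20}\le-4|y|^{20}$ in this region, $E|y|^{20}$ is a supersolution of (2.5) with the nonpositive term $N_1$ removed. It dominates $q$ at $s_0$ and on $|y|=K$. On the outer boundary, it is at least $\lambda^{3/2}\ge C\lambda^{7/5}\ge q$.

Thus $q\le C\lambda^{1/2}|y|^{20}$ in this region, and $w\le(|y|^2+1)/4$ for $|y|\le\lambda^{1/50}$. By (2.3), $\theta\le\frac\sigma\lambda(w-\frac n2)$, which gives (3.4). ∎

## 5. The profile and the blowup set.

In Sections 5.1 and 5.2, $u$ is a trapped solution, and we translate it so that $a=0$. First we show that
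$$\theta(x,\tau)\le o(1)\,\tau\,(1+|x|^2/\tau)^4\qquad\text{as }\tau\to0,\text{ uniformly in }x.\tag{5.1}$$
Let $z\in[\tau,2\tau]$ be given by Lemma A.1(iii). By (3.3),
$$\theta(x,z)\le C\lambda(z)^{-1/4}\tau(1+|x|^2/\tau)^4.$$
Since $\theta(\cdot,\tau)\le e^{(z-\tau)\Delta}\theta(\cdot,z)$, (5.1) follows.

### 5.1. The level sets.

For $\mu>0$, call $2\int\sqrt{k(\mu(z+\gamma))|\gamma'|}\,dz$ the *$\mu$-length* of $\gamma$. By a change of variables, its supremum over the paths in (1.4) is
$$\mathcal R_\mu(v,\tau):=\mu^{-1}\mathcal R(\mu v,\mu\tau).$$

**Proposition 5.1.** *Let $0<\varepsilon\le1/100$. For all sufficiently small $v$ and all $0<\tau\le(1-\varepsilon)v$:*

*(a) if $|x|<(1-4\varepsilon)\mathcal R_{1+5\varepsilon}(v,\tau)$, then $V(x,\tau)\le(1+5\varepsilon)v$;*

*(b) if $V(x,\tau)\le v$, then $|x|\le(1+2\varepsilon)\mathcal R_{1-5\varepsilon}(v,\tau)$.*

In both parts of the proof, $\tau_j=(1+\varepsilon)^j\tau$ and $h_j=\tau_{j+1}-\tau_j$. Limits are taken as $v\to0$ and are uniform in $\tau$.

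*Proof of (a).* Let $\mu=1+5\varepsilon$. Choose an admissible path $\gamma$ of $\mu$-length $\Lambda\ge(1-\varepsilon)\mathcal R_\mu(v,\tau)$, and let $\Lambda_j$ be its $\mu$-length on $[\tau_j,\infty)$. Put
$$\nu=\min_z\,(z+\gamma(z))\in[\tau,v],\qquad Q=\Lambda^2/\nu.$$
Since $\tau+\varepsilon\nu\le v$, the lower bound of Lemma A.3 for $\mathcal R_\mu(\tau+\varepsilon\nu,\tau)$ gives
$$Q\ge2\varepsilon\,\ell(2\nu)\ge\varepsilon\lambda(3\nu)\to\infty.\tag{5.2}$$
Let $J$ be the first index with $\tau_J\ge\nu\lambda(\tau_J)^{49/50}$. Then $\tau_J\to0$, and consequently $\tau_J/\nu\to\infty$. By the minimality of $J$ and (5.2),
$$\tau_J\le C_\varepsilon\nu Q^{49/50}=C_\varepsilon\Lambda^2Q^{-1/50}.\tag{5.3}$$
For $0\le j\le J$, define
$$\eta_j=\varepsilon^2\min\{\tau_j,\nu^2/\tau_j\},\qquad\xi_j=\gamma(\tau_j)+\varepsilon\nu+\sum_{j\le i<J}\eta_i.$$
Note that $\sum_i\eta_i\le3\varepsilon\nu$. Let $r_j$ be the largest radius in $[0,\Lambda]$ such that $\theta(\cdot,\tau_j)\le\xi_j$ on $B(0,r_j)$.

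*Step 1: A rough bound.* We have $r_j^2\ge c_\varepsilon\tau_jQ^{-2}$. For $\tau_j\le6\nu$, this follows from (5.1) and $\xi_j\ge\varepsilon\nu$. For $\tau_j\ge6\nu$, (3.4) gives $\theta\le0$ on $B(0,\sqrt\sigma)$, and we apply (2.3) and (5.2).

*Step 2: The starting radius.* We claim that $r_J\ge\Lambda_J-2\varepsilon\Lambda$. The minimum defining $\nu$ is attained at some $z\le\nu$, so $\gamma(\tau_J)\le\nu$. By the Cauchy–Schwarz inequality,
$$\Lambda_J^2\le4\gamma(\tau_J)\lambda(\tau_J)\le4\nu\lambda(\tau_J).$$
If $\lambda(\tau_J)\le\varepsilon^2Q$, then $\Lambda_J\le2\varepsilon\Lambda$, and the claim is trivial. Otherwise, (5.2) and (2.3) give $\sigma(\tau_J)\ge\varepsilon^6\tau_J/2$. Hence $\Lambda_J^2\le C_\varepsilon\sigma\lambda^{1/50}\le\sigma\lambda^{1/25}$ at $\tau_J$, and (3.4) gives $r_J\ge\Lambda_J$.

*Step 3: Propagation.* Apply Lemma A.2(b) from $\tau_{j+1}$ to $\tau_j$, with
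$$\eta=\eta_j,\qquad\xi_-=\xi_{j+1}+\eta_j,\qquad\xi_+=\xi_j,\qquad r=r_{j+1}.$$
The interval $[\xi_-,\xi_+]$ is the translate of $[\gamma(\tau_{j+1}),\gamma(\tau_j)]$ by at most $4\varepsilon\nu$. For $z\in[\tau_j,\tau_{j+1}]$, we have $\tau_{j+1}+\gamma(z)+4\varepsilon\nu\le\mu(z+\gamma(z))$. Therefore
$$G\ge\int_{\tau_j}^{\tau_{j+1}}k(\mu(z+\gamma))|\gamma'|\,dz,\qquad\text{and so}\qquad2\sqrt{h_jG}\ge\Lambda_j-\Lambda_{j+1}.$$
For $|x|\le\Lambda$, (5.1) allows $D=C\tau_j(\Lambda^2/\tau_j)^4$. By Step 1, the quantity $Y$ of the lemma is at most
$$Y_j=C_\varepsilon\big(\ln Q+\ln_+(\nu/\tau_j)\big).$$
We obtain
$$r_j\ge\min\big\{\Lambda,\ r_{j+1}+\Lambda_j-\Lambda_{j+1}-C\sqrt{h_jY_j}\big\}.$$
By (5.3),
$$\sum_{j<J}\sqrt{h_jY_j}\le C_\varepsilon\sqrt{\tau_J\ln Q}=o(\Lambda).$$
Downward induction gives $r_0\ge(1-3\varepsilon)\Lambda$. Since $\tau+\xi_0\le\mu v$, this proves (a).

*Proof of (b).* Let $\mu=1-5\varepsilon$.

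*Step 1: A backward chain.* Start with $x_0=x$ and $\xi_0=v-\tau>\varepsilon\tau$. As long as $\xi_j>\varepsilon\tau_j$, apply Lemma A.2(c) with $\eta_j=\varepsilon^3h_j$. It gives $x_{j+1}$ and $\xi_{j+1}\le\xi_j+\eta_j$ such that $\theta(x_{j+1},\tau_{j+1})\le\xi_{j+1}$.

The sequence $\xi_j-\varepsilon^3\tau_j$ is nonincreasing. So the process stops at an index $J\ge1$, with $\xi_J\le\varepsilon\tau_J$ and $\tau_J\le2\xi_0/\varepsilon$. At all these times, (3.2) gives $\theta(\cdot,\tau_j)\ge-\varepsilon^3\tau_j$. Hence the lemma does apply at each step, with $D=2v$. Summing its conclusions,
$$|x|\le|x_J|+\sum_{j<J}2\sqrt{h_jG_j}+C_\varepsilon\sqrt v,\qquad G_j=\ell(\tau_j+\xi_{j+1})-\ell(\tau_j+\xi_j+\eta_j).\tag{5.4}$$

*Step 2: A path along the chain.* Put
$$\gamma_j=\xi_j+\varepsilon^3(2\tau_J-\tau_j),\qquad\delta_j=\varepsilon^3(2\tau_J-\tau_{j+1}).$$
The sequence $\gamma_j$ is nonincreasing, with $0\le\gamma_J\le2\varepsilon\tau_J$ and $\gamma_0\le(1+4\varepsilon^2)\xi_0$.

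On $[\tau_j,\tau_{j+1}]$, let $\gamma$ go from $\gamma_j$ to $\gamma_{j+1}$ with $\ell(\tau_j+\gamma(z)-\delta_j)$ affine in $z$. This means that
$$k(\tau_j+\gamma-\delta_j)|\gamma'|=G_j/h_j.$$
We have $z+\gamma\ge\varepsilon\tau_J/2$, because either $z\ge\tau_{J-1}$ or $\gamma\ge\gamma_{J-1}\ge\varepsilon\tau_{J-1}$. Thus $\delta_j\le\varepsilon(z+\gamma)$, and $\mu(z+\gamma)\le\tau_j+\gamma-\delta_j$. So this piece has $\mu$-length at least $2\sqrt{h_jG_j}$.

On $[\tau_J,\infty)$, let $\gamma$ decrease from $\gamma_J$ to $0$, with $|\gamma'|$ proportional to $k((1-\varepsilon)z)$. There $\mu(z+\gamma)\le(1-\varepsilon)z$. Since $m(\tau_J)\ge(1-\varepsilon)\tau_J$ and $\lambda\sim\ell(m)$,
$$\int_{\tau_J}^\infty k((1-\varepsilon)z)\,dz=\frac{\ell((1-\varepsilon)\tau_J)-\ell_*}{1-\varepsilon}\ge\lambda(\tau_J).$$
So this piece has $\mu$-length at least $2\sqrt{\gamma_J\lambda(\tau_J)}$. By (3.2), this is at least $(1-\varepsilon)|x_J|$.

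The path $(1-\varepsilon)\gamma$ is admissible for $(v,\tau)$. Its $\mu$-length is at least $\sqrt{1-\varepsilon}$ times that of $\gamma$. Hence (5.4) gives
$$|x|\le(1-\varepsilon)^{-3/2}\mathcal R_\mu(v,\tau)+C_\varepsilon\sqrt v.$$
By Lemma A.3, $\sqrt v=o(\mathcal R_\mu(v,\tau))$. This proves (b). ∎

### 5.2. Proof of Theorem 1.1.

*Item (i).* It suffices to prove the inclusions with $20\varepsilon$ in place of $\varepsilon$, for $\varepsilon\le1/100$. If the inner ball is nonempty, then $v>(1+20\varepsilon)\tau$, and Proposition 5.1(a) applies at the level $v/(1+5\varepsilon)$. If the middle set is nonempty, (3.2) gives $v\ge(1-\varepsilon)\tau$, and Proposition 5.1(b) applies at the level $v/(1-5\varepsilon)$. The definition of $\mathcal R_\mu$ and the monotonicity of $\mathcal R$ give the two inclusions.

*Item (ii).* We already know that $a$ is a blowup point. By (i), $u(x,t)\to\infty$ if $|x|<R_*$, and $u$ stays bounded outside $B(0,r)$ if $r>R_*$. The blowup set is closed, so it equals $\{|x|\le R_*\}$. Since $L=\limsup_{v\to0}v\ell(v)$, Lemma A.3 gives the bounds on $R_*$.

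*Item (iii).* The hypothesis says that $vk(v)=o(\ell(v))$. Thus $1\le\ell(z)/\ell(v)\le(v/z)^{o(1)}$ for $z\le v\to0$. It follows that $L=0$ and
$$\sup_{z\le v}z(\ell(z)-\ell(v))=o(v\ell(v)).$$
Lemma A.3 then gives, uniformly in $\tau$,
$$\mathcal R(v,\tau)^2=4\ell(v)\big((v-\tau)_++o(v)\big).$$
By (i), $V(x,\tau)\to0$ if and only if $(x,\tau)\to(0,0)$, and then $\tau\le(1+o(1))V$. Apply the second inclusion of (i) at the level $V(x,\tau)$, and the first at the level $(1-\varepsilon)V(x,\tau)$. This gives (1.5).

Suppose now that $vk(v)\le K_0$ for small $v$. Constants may depend on $n$ and $K_0$. For small arguments, we have $|\ell(v)-\ell(v')|\le K_0|\ln(v/v')|$, and $0\le\lambda(z)-\lambda(\tau)\le2K_0\ln(\tau/z)$ if $z\le\tau$. Consequently,
$$\lambda(\tau)=\ell(\tau)+O(\ln\ell(\tau)),\qquad\sigma\sim\tau,\qquad\tau-m=\frac{n\tau}{2\lambda}+O\Big(\frac\tau{\lambda^2}\Big).\tag{5.5}$$
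Fix $(x_0,\tau_0)$ with $v=V(x_0,\tau_0)$ small, and write $\ell=\ell(v)$. We must show that
$$\theta(x_0,\tau_0)=\frac{|x_0|^2}{4\ell}+O\Big(\frac{v\ln\ell}\ell\Big).\tag{5.6}$$

For the upper bound, let $\tau'=\max\{\tau_0,|x_0|^2\}$. By (1.5), $v/2\le\tau'\le5v\ell$, so $\lambda(\tau')=\ell+O(\ln\ell)$. We use $\theta(\cdot,\tau_0)\le e^{(\tau'-\tau_0)\Delta}\theta(\cdot,\tau')$.

In the variable $y$ at time $\tau'$, the heat kernel $g$ has its center in $B(0,2)$ and covariance at most $3I$. Hence $\int_{|y|>K}g^2/\rho\le C$. Using (3.1) for $|y|\le K$ and $\|q\|\le3b$ outside, we get $\int|q|g\le Cb$. With $m,\lambda,\sigma,b$ evaluated at $\tau'$, this gives
$$\theta(x_0,\tau_0)\le m-\tau'+\frac{|x_0|^2+2n\tau'}{4\lambda}+\frac{C\sigma b}{\lambda^2}.$$
By (5.5), this is the upper bound in (5.6).

If $x_0=0$, the lower bound follows from (3.2). Otherwise, consider
$$\Omega=B(x_0,|x_0|/2)\times\{\tau_0\le\tau\le2v\}.$$
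We have $V\ge v/20$ in $\Omega$. Indeed, at a point where this fails, (1.5) would give $\tau_0\le v/10$ and $|x_0|^2\le2v\ell$, contradicting (1.5) at $(x_0,\tau_0)$. Thus $\theta$ is a supersolution of $\partial_t\phi=\Delta\phi-(C/v)|\nabla\phi|^2$ in $\Omega$.

With $\lambda$ and $\beta$ evaluated at $\tau=2v$, set
$$\underline\theta=\frac{1-\beta}{4\lambda}\big(|x|^2-9|x-x_0|^2\big)-\frac{2nv+C_1(2v-\tau)}\lambda.$$
Since $|\Delta\underline\theta|\le C/\lambda$ and $|\nabla\underline\theta|^2\le Cv/\lambda$ in $\Omega$, this is a subsolution for large $C_1$. Its first term is nonpositive on the lateral boundary. By (3.2), $\underline\theta\le\theta$ there and at $\tau=2v$. Comparison at $(x_0,\tau_0)$ gives the lower bound in (5.6). ∎

### 5.3. Proof of Theorem 1.2.

Fix $L'\in(0,L)$. We first find arbitrarily large $M$ such that
$$F(M)\ln M\ge L'/3,\qquad f(M)\le M^{1+1/n}.\tag{5.7}$$
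Take $u_j\to\infty$ with $F(u_j)\ln f(u_j)\ge L'$, and define $u_j'$ by $F(u_j')=F(u_j)/2$. Since $f$ increases, $u_j'\ge f(u_j)F(u_j')$. Hence $F(u_j')\ln u_j'\ge L'/2-o(1)$.

Let $M_j$ be the least $M\ge u_j'$ with $f(M)\le M^{1+1/n}$, or $\infty$ if there is none. Then $F(u_j')-F(M_j)\le n(u_j')^{-1/n}$. So, for large $j$, $M_j$ is finite and satisfies (5.7).

Suppose that $a$ is an isolated blowup point. Choose $r>0$ with $16r^2<L'$, so small that $u$ is bounded on $\{r/2\le|x-a|\le3r\}\times[0,T)$. For large $M$ satisfying (5.7), let $t_M$ be the first time at which the maximum of $u$ over $\overline B(a,3r)$ equals $M$. It is attained at some $x_M\in B(a,r/2)$, and $t_M\to T$. Comparison with the ODE in $B(a,3r)$ gives $T-t_M\ge F(M)$.

Before $t_M$, we have $|u|\le M$ and $|f(u)|\le f(M)$ in this ball. Put $r_M=\sqrt{M/f(M)}$, which tends to $0$. The interior gradient estimate for the heat equation, on cylinders of radius $r_M$, gives $|\nabla u(t_M)|\le CM/r_M$ in $B(a,r)$. Hence $u(t_M)\ge M/2$ on $B(x_M,cr_M)$.

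Both $u$ and $f(u)$ are bounded from below. For $|x-a|=r$, Duhamel's formula and (5.7) therefore give
$$u\big(x,t_M+F(M)/2\big)\ge cMr_M^ne^{-2r^2/F(M)}-C\ge cM^{1/2-6r^2/L'}-C.$$
The right side tends to infinity with $M$, a contradiction. ∎

### 5.4. Proof of Corollary 1.3.

In all the stated cases, $f''>0$ for large $u$, and (H) holds.

*(i)* Integration by parts gives $F(u)=\frac u{(p-1)f(u)}(1+O(1/\ln u))$. Thus $f'F\to p/(p-1)$, and
$$\ell(v)=\frac{p|\ln v|-\alpha\ln|\ln v|}{p-1}+O(1),\qquad\frac{d\ln F^{-1}(v)}{d\ln v}=-\frac1{p-1}+O\Big(\frac1{|\ln v|}\Big).$$
Put $S=|\ln\tau|$, $Y=V/\tau$ and $Y_0=1+\frac{(p-1)|x-a|^2}{4p\tau S}$. Where $Y\le S^p$, Theorem 1.1(iii) and these expansions give
$$Y=Y_0\Big(1+O\Big(\frac{\ln S}S\Big)\Big),\qquad\frac u{F^{-1}(\tau)}=Y^{-\frac1{p-1}}\Big(1+O\Big(\frac{|\ln Y|}S\Big)\Big).$$
If $Y(x)>S^p$, the segment from $a$ to $x$ contains a point where $Y=S^p$. Both terms in (1.3) are $O(1/S)$ at that point, and both are smaller at $x$. This proves the upper bound.

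At $|x-a|^2=\tau S$, we have more precisely
$$Y-Y_0=\frac{(p-1)\alpha}{4p^2}\frac{\ln S}S+O\Big(\frac{\ln S}S\Big).$$
For large $S$, the implied constant depends only on $n$ and $p$, since we may take $K_0=2p/(p-1)$. This gives the lower bound for large $|\alpha|$.

*(ii)* Here $F(u)\sim2^{-\alpha}(\ln u)^{1-\alpha}/(\alpha-1)$. So $L=0$ for $\alpha>2$, and $L=\infty$ for $\alpha<2$.

For $\alpha=2$, we have $k(v)\sim k_0(v):=1/(4v^2)$. Where $\gamma>0$, the length element for $k_0$ satisfies
$$\frac{\sqrt{|\gamma'|}}{z+\gamma}\le\frac{|\gamma'|\sqrt{z/\gamma}+\sqrt{\gamma/z}}{2(z+\gamma)}=-\frac d{dz}\arctan\sqrt{\gamma/z},$$
with equality if $z\gamma$ is constant. For both $k$ and $k_0$, the part $z\ge\delta$ of a path has length at most $C_\delta\sqrt v$. Hence
$$\mathcal R(v,\tau)=\arccos\sqrt{\tau/v}+o(1)\qquad\text{as }v\to0,\text{ uniformly for }0<\tau<v.$$
Thus $R_*=\pi/2$. Theorem 1.1(i), applied with $\tau/v$ fixed, gives $\tau/V\to\cos^2(\min\{|x-a|,\pi/2\})$ uniformly. Finally, $1/F(u)\sim4\ln u$. ∎

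## Appendix A. Some elementary lemmas.

**Lemma A.1.** *The following hold for small $\tau$, that is, for large $s$.*

*(i) If $s'\le s$, then $\kappa(s')\le e^{s-s'}\kappa(s)$.*

*(ii) For $H\ge1$, let*
$$\omega_H=\frac\sigma\lambda\Big[k\Big(m-\frac\sigma\lambda\Big)-k\Big(m+\frac{H\sigma}\lambda\Big)\Big].$$
*Then, for $s\in[j,j+1]$,*
$$\omega_H\le\frac\sigma\lambda\,k\Big(m-\frac\sigma\lambda\Big)\le C\kappa(j+2),\qquad\int_j^{j+1}\omega_H\,ds\le\frac{CH\kappa(j+2)}{\lambda(j)}.$$

*(iii) There is $z\in[\tau,2\tau]$ with $\sigma(z)\ge\tau\lambda(z)^{-1/4}$.*

*Proof.* (i) The function $g(s)=k(m(s))$ is nondecreasing, and $d\ln(\sigma/\lambda)/ds=\kappa-1\ge-1$.

(ii) We have $dm/ds\le-\sigma/2$. Let $\delta=CH/\lambda(j)$, with $C$ large, and suppose first that $\delta\le1$. Then, for $s\in[j,j+1]$,
$$m(s+\delta)\le m-\sigma/\lambda,\qquad m+H\sigma/\lambda\le m(s-\delta).$$
With $H=1$, this gives the pointwise bound. The integral bound follows from
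$$\int_j^{j+1}[g(s+\delta)-g(s-\delta)]\,ds\le2\delta\,g(j+2).$$
If $\delta>1$, it follows from the pointwise bound.

(iii) Let $\phi(z)=\tau^{-1}\int_0^z\lambda^{-2}$. If the claim fails, then $\phi<\lambda^{-9/4}$ on $[\tau,2\tau]$, so $\tau\phi'>\phi^{8/9}$ there. Integration gives $\phi(2\tau)\ge9^{-9}$. This contradicts $\phi(2\tau)\le2\lambda(2\tau)^{-2}\to0$. ∎

**Lemma A.2 (One step of propagation).** *Let $\theta$ come from initial data in $\mathcal V$ and exist down to $\tau$, where $0<\tau<\tau'\le T$. Put $h=\tau'-\tau$ and $\phi=\theta(\cdot,\tau')$. Let $X$ be a Gaussian vector with mean $x$ and covariance $2hI$, and let $\eta>0$. Assume that all arguments of $\ell$ below lie in $(0,v_*]$.*

*(a) Let $\xi_-\le\xi_+$ and $G=\ell(\tau'+\xi_-)-\ell(\tau'+\xi_+)$. Then $\theta(x,\tau)\le\xi_+$, provided that*
$$\eta e^G\,\mathbb P(\phi(X)\le\xi_--\eta)\ge\mathbb E(\phi(X)-\xi_+)_+.$$

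*(b) With the same notation, suppose that $\phi\le\xi_--\eta$ on $B(0,r)$ and $\mathbb E(\phi(X)-\xi_+)_+^2\le D^2$. Put $Y=\ln(3+D/\eta+h/r^2)$. Then $\theta(x,\tau)\le\xi_+$, provided that*
$$|x|\le r+2\sqrt{hG}-C(n)\sqrt{hY}.$$

*(c) Suppose that $\tau+\inf\phi>0$, $\theta(x,\tau)\le\xi$ and $D\ge\xi+\eta-\inf\phi$. Then there are $x'$ and $\xi'$ with $\phi(x')\le\xi'\le\xi+\eta$ and*
$$|x|\le|x'|+2\sqrt{hG'}+2\sqrt{h\ln(D/\eta)},\qquad G'=\ell(\tau+\xi')-\ell(\tau+\xi+\eta).$$

*Proof.* For a constant $z$, let $\Psi_z(\xi)=F^{-1}(z+\xi)$. Then $\Psi_z'(\xi)=-e^{\ell(z+\xi)}$, and (2.1) gives
$$(\partial_t-\Delta)\Psi_z(\theta)=e^{\ell(z+\theta)}\big[k(T-t+\theta)-k(z+\theta)\big]|\nabla\theta|^2.$$
During the step, the right side is nonnegative for $z=\tau'$ and nonpositive for $z=\tau$.

(a) We have $\Psi_{\tau'}(\theta(x,\tau))\ge\mathbb E\Psi_{\tau'}(\phi(X))$. The conclusion follows by taking expectations in
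$$\Psi_{\tau'}(\phi)-\Psi_{\tau'}(\xi_+)\ge\eta e^{\ell(\tau'+\xi_-)}\mathbf 1_{\{\phi\le\xi_--\eta\}}-e^{\ell(\tau'+\xi_+)}(\phi-\xi_+)_+.$$

(b) Put $\delta=(|x|-r)_+$. The ball $B(0,r)$ contains a ball of radius $\min\{r,\sqrt h\}$ lying within distance $\delta+2\sqrt h$ of $x$. Hence
$$\mathbb P(|X|<r)\ge\exp\Big(-C_1Y-\frac{(\delta+2\sqrt h)^2}{4h}\Big).$$
Let $C_2=1+\sqrt{C_1+1}$. If $\sqrt G\ge C_2\sqrt Y$ and $C(n)\ge2C_2$, this probability is at least $e^{Y-G}\ge(D/\eta)e^{-G}$, so (a) applies.

Otherwise, $|x|\le r-(C(n)-2C_2)\sqrt{hY}$. For large $C(n)$, this gives $\mathbb P(|X|\ge r)\le e^{-2Y}/4$. By the Cauchy–Schwarz inequality, $\mathbb E(\phi(X)-\xi_+)_+\le\eta/2$, and (a) applies again.

(c) The minimum principle gives $\theta\ge\inf\phi$ during the step. Thus $\Psi_\tau(\theta)$ is well defined, $D\ge\eta$, and $\Psi_\tau(\xi)\le\mathbb E\Psi_\tau(\phi(X))$. Subtracting $\Psi_\tau(\xi+\eta)$, we get
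$$\eta e^{\ell(\tau+\xi+\eta)}\le\int_{\inf\phi}^{\xi+\eta}e^{\ell(\tau+z)}\,\mathbb P(\phi(X)\le z)\,dz.$$
So some $\xi'\le\xi+\eta$ satisfies $\mathbb P(\phi(X)\le\xi')\ge(\eta/D)e^{-G'}$. For $\delta\ge0$, the Gaussian bound for a half-space gives $\mathbb P(|X|\le|x|-\delta)\le\frac12e^{-\delta^2/(4h)}$. Take $\delta^2=4h(G'+\ln(D/\eta))$. Then $\{\phi\le\xi'\}$ contains a point $x'$ with $|x'|>|x|-\delta$. ∎

**Lemma A.3.** *For $0<\tau<v$,*
$$2\sqrt{(v-\tau)(\ell(v)-\ell_*)}\le\mathcal R(v,\tau)\le2\sup_{\tau\le z\le v}\Big\{\sqrt{\min\{z,v-\tau\}\,\ell(z)}+\sqrt{z(\ell(z)-\ell(v))}\Big\}.$$

*Proof.* For the lower bound, let $\gamma$ decrease from $v-\tau$ to $0$, with $|\gamma'(z)|$ proportional to $k(z+v-\tau)$.

For the upper bound, let $z\in[\tau,v]$ be the first point with $\gamma(z)\le z$. On $[z,\infty)$, use $k(\zeta+\gamma(\zeta))\le k(\zeta)$ and the Cauchy–Schwarz inequality. The length of this part is at most $2\sqrt{\gamma(z)\ell(z)}$. If $z>\tau$, then $\gamma(z)=z$. On $[\tau,z]$, use $k(\zeta+\gamma(\zeta))\le k(\gamma(\zeta))$ in the same way. The length of this part is at most $2\sqrt{z(\ell(z)-\ell(v))}$. ∎

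## References

[1] A. Bressan, Stable blow-up patterns, *J. Differential Equations* 98 (1992), 57–75.

[2] J. Bricmont and A. Kupiainen, Universality in blow-up for nonlinear heat equations, *Nonlinearity* 7 (1994), 539–575.

[3] L. D. Chabi, Refined blow-up behavior for reaction-diffusion equations with non scale invariant exponential nonlinearities, arXiv:2502.06426.

[4] L. D. Chabi, Refined blow-up behavior for semilinear heat equations with arbitrarily fast growing nonlinearities, arXiv:2610.20013.

[5] L. D. Chabi and Ph. Souplet, Refined behavior and structural universality of the blow-up profile for the semilinear heat equation with non scale invariant nonlinearity, arXiv:2404.11863.

[6] G. K. Duong, V. T. Nguyen and H. Zaag, Construction of a stable blowup solution with a prescribed behavior for a non-scaling-invariant semilinear heat equation, *Tunisian J. Math.* 1 (2019), 13–45.

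[7] A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, *Indiana Univ. Math. J.* 34 (1985), 425–447.

[8] Y. Fujishima, R. Ichiya and N. Ioku, Nondegeneracy and asymptotic behavior of type I blow-up for semilinear heat equations with general nonlinearities, arXiv:2610.19332.

[9] Y. Fujishima and N. Ioku, Existence and nonexistence of solutions for the heat equation with a superlinear source term, *J. Math. Pures Appl.* 118 (2018), 128–158.

[10] V. A. Galaktionov and J. L. Vázquez, Regional blow up in a semilinear heat equation with convergence to a Hamilton–Jacobi equation, *SIAM J. Math. Anal.* 24 (1993), 1254–1276.

[11] V. A. Galaktionov and J. L. Vázquez, Blow-up for quasilinear heat equations described by means of nonlinear Hamilton–Jacobi equations, *J. Differential Equations* 127 (1996), 1–40.

[12] M. A. Herrero and J. J. L. Velázquez, Blow-up behaviour of one-dimensional semilinear parabolic equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 10 (1993), 131–189.

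[13] A. A. Lacey, Global blow-up of a nonlinear heat equation, *Proc. Roy. Soc. Edinburgh Sect. A* 104 (1986), 161–167.

[14] K. Le Balc'h and Ph. Souplet, Blow-up for weakly superlinear heat equations and blow-up controllability of the linear heat equation, arXiv:2606.30279.

[15] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[16] F. Merle and H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, *Duke Math. J.* 86 (1997), 143–195.
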